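\documentclass[a4paper]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{\textbf{The structure of affine threefolds symplectomorphic to stabilized cotangent bundles of surfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
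\maketitle

\begin{abstract}
Let $g\geq2$. We prove that every smooth affine threefold symplectomorphic to $T^\ast\Sigma_g\times\C$ arises from a line bundle on a canonical affine ruled surface by gluing in finitely many contractible threefolds. A threefold of this form with $c_1=0$ is Stein deformation equivalent to $T^\ast\Sigma_g\times\C$ exactly when the boundary connected sum of these pieces is the standard ball, and this condition can fail. As a consequence, for each fixed $g$ the affine structures on $T^\ast\Sigma_g\times\C$ form families of arbitrarily large dimension.
\end{abstract}

\section{Introduction}\label{section:intro}

Fix $g\geq2$ and a closed oriented surface $\Sigma_g$ of genus $g$. For a smooth affine variety $X\subset\C^N$, let $W(X)$ be the Stein domain cut out by a large ball. Stein deformation equivalence will always refer to these compact domains; it implies symplectomorphism of the varieties. We call a threefold \emph{standard} if it is Stein deformation equivalent to $T^\ast\Sigma_g\times\C$. Li \cite{li} constructed a $(6g-7)$-dimensional family of standard affine threefolds and asked for an exhaustive family. We describe all of them in terms of two kinds of data.

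The global data are a smooth projective curve $C$ of genus $g$, line bundles $\cL,\cM$ on $C$ with $\deg\cL<0$, and the $\cL$-torsor $q:S\to C$ of a class $0\neq\alpha\in H^1(C,\cL)$. We write $X(S,\cM)$ for the total space of $q^\ast\cM$. The local data are \emph{blocks}. A block is a smooth contractible affine threefold $B$ with inclusions
\begin{equation}\label{eq:block}
\C[t,x,y]\subset\cO(B)\subset\C[t^{\pm1},x,y],
\end{equation}
such that the scheme $\{t=0\}\subset B$ is integral and $x$ is non-constant on it. Let $k(B)$ be the order of vanishing of $dt\wedge dx\wedge dy$ along $\{t=0\}$. Gluing in blocks over $r\geq0$ points of $C$, as explained in Section \ref{section:construction}, gives a threefold $X(S,\cM;B_1,\dots,B_r)$ over $S$. We call it \emph{balanced} if
\begin{equation}\label{eq:balanced}
\deg\cL+\deg\cM=2g-2+\sum_i k(B_i).
\end{equation}

\begin{theorem}\label{theorem:main}
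Let $g\geq2$.
\begin{itemize}
\item[(i)] Every smooth affine threefold $X$ that is symplectomorphic to $T^\ast\Sigma_g\times\C$ is isomorphic to a balanced $X(S,\cM;B_1,\dots,B_r)$. The morphisms $X\to S\to C$ are determined by $X$.
\item[(ii)] A balanced $X(S,\cM;B_1,\dots,B_r)$ is standard if and only if $W(B_1)\natural\cdots\natural W(B_r)$ is Stein deformation equivalent to the round ball in $\C^3$. For $r=0$ there is no condition.
\item[(iii)] The condition in (ii) holds if each $B_i$ is isomorphic to $\A^3$ or to the Koras--Russell cubic. If some $B_i$ is the block
\begin{equation}\label{eq:exotic}
B^\star=\{t+t^2v=x^5+y^2,\ \ tw=v^2-y\}\subset\A^5,
\end{equation}
then $X(S,\cM;B_1,\dots,B_r)$ is not even symplectomorphic to $T^\ast\Sigma_g\times\C$.
\end{itemize}
\end{theorem}

Already for $r=0$ the dimension of the families is unbounded.

\begin{corollary}\label{corollary:moduli}
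Let $d\geq1$. The threefolds $X(S,\cM)$ with $\deg\cL=-d$ and $\deg\cM=2g-2+d$ are standard. Two of them are isomorphic if and only if the data $(C,\cL,[\alpha],\cM)$ are isomorphic, where $[\alpha]\in\PP(H^1(C,\cL))$. Hence $T^\ast\Sigma_g\times\C$ carries a family of pairwise non-isomorphic affine structures of dimension $6g-5+d$ for every $d\geq1$.
\end{corollary}

Every smooth affine threefold $X$ homotopy equivalent to $\Sigma_g$ has a morphism $f:X\to C$ onto a genus $g$ curve which is a homotopy equivalence (Proposition \ref{proposition:f}). When its fibers have isolated singularities, the answer contains no symplectic condition.

\begin{corollary}\label{corollary:bundle}
Let $X$ be a smooth affine threefold homotopy equivalent to $\Sigma_g$, and suppose that the fibers of $f$ have at most isolated singularities. The following are equivalent:
\begin{itemize}
\item[(a)] $X$ is standard;
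\item[(b)] $X$ is symplectomorphic to $T^\ast\Sigma_g\times\C$;
\item[(c)] $c_1(X)=0$ and $f$ is a Zariski locally trivial $\A^2$-bundle, with arbitrary polynomial transition maps.
\end{itemize}
\end{corollary}

The family of \cite{li} is the case $r=0$, $\cL=T_C$, $\cM=K_C^{\otimes2}$. The idea of taking a line bundle over a torsor and applying the $h$-principle is taken from there. Following Jelonek \cite{je}, Li also twists $\cM$ by line bundles of degree zero and leaves open when the results are isomorphic; Corollary \ref{corollary:moduli} settles this. Roy \cite{ro} proved a structure theorem for affine \emph{surfaces} with the cohomology of a curve, which turn out to be torsors under line bundles. Blocks are affine modifications in the sense of \cite{kz1}, and they belong to the class of threefolds studied by Kaliman \cite{ka}. That the Koras--Russell cubic is Stein deformation equivalent to $\C^3$ is a theorem of Casals and Murphy \cite{cm}. For other symplectically exotic contractible varieties, see \cite{ss2,abp}.

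The balanced threefolds are exactly the smooth affine threefolds that are homotopy equivalent to $\Sigma_g$, have $c_1=0$ and are uniruled by affine lines (Proposition \ref{proposition:classification}). It is natural to expect that all of these are standard. Part (iii) disproves this, and also shows that non-normal fibers do occur on standard threefolds. What remains open is local and independent of $g$: we do not list the blocks whose special fiber is non-normal, and we have no algebraic test for the condition in (ii) when such blocks are present.

Here is an outline of the proof. In Section \ref{section:f}, an Euler characteristic argument shows that $f$ has integral fibers and general fiber $\A^2$. The main step towards (i) is Section \ref{section:torsor}, where we find the surface $S$. The condition $c_1=0$ makes the relative canonical bundle negative, whereas direct images of log pluricanonical bundles are weakly positive, and comparing the two at a pseudo-effective threshold singles out a coordinate on the generic fiber. In Sections \ref{section:handles} and \ref{section:h} we build $W(X)$ from the blocks by subcritical handles and deduce (ii). Section \ref{section:dependence} proves that $S$ is canonical. In Section \ref{section:exotic} we find a Lagrangian in $B^\star$ whose Maslov class has the wrong sign for a subcritical manifold.

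\section{Construction of the threefolds}\label{section:construction}

Let $p_1,\dots,p_r\in C$ be distinct. For each $i$ choose an affine neighborhood $U_i$ of $p_i$ containing no other $p_j$, an \'etale function $t:U_i\to\A^1$ vanishing only at $p_i$, and trivializations of $S$ and $\cM$ over $U_i$. These identify $X(S,\cM)|_{U_i}$ with $U_i\times\A^2_{x,y}$, where $x$ is the fiber coordinate of $S$ and $y$ is that of $\cM$. By (\ref{eq:block}), the morphism
\[
U_i\times_{\A^1}B_i\longrightarrow U_i\times\A^2_{x,y}
\]
is an isomorphism away from $p_i$. Replacing its target by its source for each $i$, we obtain $X=X(S,\cM;B_1,\dots,B_r)$. The notation suppresses the points and coordinates, on which $X$ depends. We write $\rho:X\to S$ for the projection and put $f=q\circ\rho$.

\begin{proposition}\label{proposition:basic}
$X$ is a smooth affine threefold and $f$ is a homotopy equivalence. Moreover, $c_1(X)=0$ if and only if $X$ is balanced.
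\end{proposition}
\begin{proof}
The surface $S$ is the complement, in a ruled surface, of a section of self-intersection $-\deg\cL>0$. It contains no complete curve, since averaging a multisection would trivialize the torsor. By the Nakai--Moishezon criterion the section is ample, so $S$ and $X(S,\cM)$ are affine. The morphism $X\to X(S,\cM)$ is affine, so $X$ is affine, and it is clearly smooth.

Since $t:B_i\to\C$ is a trivial bundle over $\C^\ast$, the preimage under $f$ of a small disc around $p_i$ is homotopy equivalent to $B_i$, hence contractible. Elsewhere $f$ is an $\A^2$-bundle. So $f$ is a homotopy equivalence. The last statement follows from
$K_X\cong f^\ast\bigl(K_C\otimes\cL^{-1}\otimes\cM^{-1}(\sum k(B_i)p_i)\bigr)$.
\end{proof}

\begin{lemma}\label{lemma:contractible}
Let $B$ be a smooth affine threefold satisfying (\ref{eq:block}). If $E=\{t=0\}$ is integral and $H_c^\ast(E;\Bbbk)\cong H_c^\ast(\C^2;\Bbbk)$ for every field $\Bbbk$, then $B$ is contractible.
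\end{lemma}
\begin{proof}
The fundamental group of $B\setminus E=\C^\ast\times\C^2$ is generated by a meridian of $E$, so $B$ is simply connected. In particular $H^5_c(B)=0$. The long exact sequence of $(B,E)$ gives $H^j_c(B)=0$ for $j\leq3$ and
\[
0\to H^4_c(B)\to H^4_c(E)=\Bbbk\to H^5_c(B\setminus E)=\Bbbk\to0.
\]
So $B$ is acyclic over every field, and hence contractible.
\end{proof}

\begin{example}\label{example:blocks}
Besides $\A^3$, the Koras--Russell cubic $\{t+t^2v=x^3+y^2\}$ is a block. So is $B^\star$. Indeed, $B^\star$ is the hypersurface $G=t+t^2v-x^5-(v^2-tw)^2=0$ in $\A^4$. Off $t=0$ one can solve for $v$ and $w$ in terms of $t,x,y$. On $t=0$, either $\partial_xG\neq0$, or $x=v=0$ and $\partial_tG=1$, so $B^\star$ is smooth. The special fiber $\{x^5+v^4=0\}\times\A^1_w$ is integral and homeomorphic to $\C^2$, so Lemma \ref{lemma:contractible} applies.
\end{example}

\section{The fibration over a curve}\label{section:f}

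We call a smooth affine threefold \emph{admissible} if it is homotopy equivalent to $\Sigma_g$, has $c_1=0$, and admits a non-constant morphism from $\A^1$ through each point of a dense open subset. Balanced threefolds are admissible by Proposition \ref{proposition:basic}.

\begin{lemma}\label{lemma:admissible}
A smooth affine threefold symplectomorphic to $T^\ast\Sigma_g\times\C$ is admissible.
\end{lemma}
\begin{proof}
Only the last condition needs proof. A Liouville domain with vanishing symplectic cohomology, such as a subcritical one, is $(1,\Lambda)$-uniruled for some $\Lambda$ by Zhou \cite{zh}. McLean \cite{mc} proved that this property depends only on the symplectomorphism type of the completion, and that for an affine variety it gives a non-constant morphism from $\A^1$ through every point.
\end{proof}

\begin{proposition}\label{proposition:f}
Let $X$ be a smooth affine threefold homotopy equivalent to $\Sigma_g$. There is a surjective morphism $f:X\to C$ to a smooth projective curve of genus $g$ which is a homotopy equivalence. Every fiber $E_p=f^{-1}(p)$ is integral, has only constant units, and satisfies $H_c^\ast(E_p;\Bbbk)\cong H_c^\ast(\C^2;\Bbbk)$ for every field $\Bbbk$.

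If $X$ is admissible, then $f$ is a trivial $\A^2$-bundle over a dense open subset of $C$, and
\begin{equation}\label{eq:R}
K_X\cong f^\ast(K_C\otimes\cR),\qquad\deg\cR=2-2g<0
\end{equation}
for some line bundle $\cR$ on $C$.
\end{proposition}
\begin{proof}
Every rank one local system on $X$ has non-zero first cohomology. By Arapura's theorem on characteristic varieties \cite{ar}, there is a surjective morphism $f:X\to C$ to a smooth curve, with connected general fiber, such that $f^\ast H^1(C;\C^\ast)=H^1(X;\C^\ast)$. The cup product on $H^1(X;\C)$ is non-zero, so $C$ is projective, of genus $g$. The map on $\pi_1$ is surjective, and therefore bijective because surface groups are Hopfian. Both spaces are aspherical, so $f$ is a homotopy equivalence.

Let $\mathcal{F}$ be the cone of $\Bbbk_C\to Rf_\ast\Bbbk_X$. It is a constructible complex with $R\Gamma(C,\mathcal{F})=0$. The spectral sequence $H^a(C,{}^p\mathcal{H}^b\mathcal{F})\Rightarrow H^{a+b}(C,\mathcal{F})$ lives in the columns $|a|\leq1$, so the column $a=0$ survives and must vanish. Thus $\chi(C,{}^p\mathcal{H}^b\mathcal{F})\leq0$ for all $b$. But every simple perverse sheaf on $C$ has positive Euler characteristic: it is a skyscraper, or it is $j_\ast\mathbb{V}[1]$ for a local system $\mathbb{V}$ on an open subset, in which case $\chi\geq(2g-2)\operatorname{rk}\mathbb{V}$. Hence $\mathcal{F}=0$. Verdier duality gives $Rf_!\Bbbk_X\cong\Bbbk_C[-4]$, which is the statement about $H_c^\ast(E_p)$.

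In particular $E_p$ is irreducible. If it had multiplicity $m>1$, then $\pi_1(X)\to\pi_1(C)$ would factor through a surjection onto the orbifold group of $C$ with a cone point of order $m$, and would not be injective. So the Cartier divisor $E_p$ is reduced. A non-constant unit $h$ on $E_p$ would define a non-zero class $d\log h$ in $H^1$ of the smooth locus. Its Poincar\'e dual is the restriction of $d\log h\cap[E_p]\in H_3^{BM}(E_p;\C)=0$, which is a contradiction.

Now let $X$ be admissible. Morphisms from $\A^1$ to $C$ are constant, so a general fiber is a smooth $\Z$-acyclic affine surface uniruled by affine lines. It has log Kodaira dimension $\bar\kappa=-\infty$, so it is $\A^2$ by the theorem of Fujita and Miyanishi--Sugie \cite{mi}. A family whose general fibers are $\A^2$ is trivial over a dense open subset \cite[Theorem 0.1]{kz2}. Since all fibers are integral, every line bundle on $X$ is then pulled back from $C$, and $c_1(X)=0$ gives (\ref{eq:R}).
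\end{proof}

\section{The canonical torsor}\label{section:torsor}

In this section $X$ is admissible. Put $F=\C(C)$ and $\cA=f_\ast\cO_X$. The generic stalk $A$ of $\cA$ is a polynomial ring in two variables over $F$, and we call $u\in A$ a \emph{coordinate} if $A=F[u,y]$ for some $y$. Let $v_p$ be the order of vanishing along $E_p$. Then $\cA_p=\{P\in A:v_p(P)\geq0\}$ and $\cA\cap F=\cO_C$.

\begin{lemma}\label{lemma:Su}
For a coordinate $u$, put $\cB_u=\cA\cap F[u]$. Then $S_u=\operatorname{Spec}_C\cB_u$ is a torsor under a line bundle $\cL_u$, and $\rho:X\to S_u$ is surjective.
\end{lemma}
\begin{proof}
Let $t$ be a uniformizer at $p$, and put $u_0=t^{-v_p(u)}u$. If $u_j$ restricts to a constant $c_j$ on $E_p$, put $u_{j+1}=(u_j-c_j)/t^{n_j}$, where $n_j=v_p(u_j-c_j)\geq1$. Each step lowers the order of vanishing of the regular form $dt\wedge du_j$ along $E_p$, so the process stops. We obtain $x=au+b$, with $a\in F^\ast$ and $b\in F$, which is regular along $E_p$ and non-constant on it. Then $v_p(\sum a_jx^j)=\min_j\operatorname{ord}_p(a_j)$, so $(\cB_u)_p=\cO_{C,p}[x]$. For all but finitely many $p$ we may take $x=u$. Thus $S_u$ is a locally trivial $\A^1$-bundle with affine transition maps. Finally $x:E_p\to\A^1$ is onto, because $E_p$ has only constant units.
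\end{proof}

Filtering $\cB_u$ by the degree in $u$ gives the graded pieces $\cL_u^{-j}$, $j\geq0$. Wedging with $dh$ is a map $\rho^\ast K_{S_u}\to K_X$ for each function $h$. This defines an $\cO_C$-linear derivation
\begin{equation}\label{eq:partial}
\partial:\cA\to\cA\otimes\cN,\qquad\cN=\cR\otimes\cL_u.
\end{equation}
On $A=F[u,y]$ it is $\partial/\partial y$, up to a factor in $F^\ast$. Its iterates are maps $\partial^n:\cA\to\cA\otimes\cN^n$.

We want a coordinate with $\deg\cL_u<0$. It will come from the following statement about the plane.

\begin{lemma}\label{lemma:threshold}
Let $V$ be a smooth projective surface over an algebraically closed field of characteristic zero, $D$ a simple normal crossing divisor with $V\setminus D=\A^2$, and $H$ an effective ample divisor with support $D$. There is a rational $\lambda>0$ such that $N=K_V+D+\lambda H$ has these properties:
\begin{itemize}
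\item[(a)] $H^0(V,mN)\neq0$ for all sufficiently divisible $m>0$;
\item[(b)] if $Q\,(dx\wedge dy)^m$ is a section of $mN$, then $Q$ is a polynomial in one coordinate of $\A^2$.
\end{itemize}
\end{lemma}
\begin{proof}
The divisor $K_V+D$ is not pseudo-effective. Indeed, blow up at infinity until $x$ is a morphism to $\PP^1$; the log canonical divisor, which exceeds the pullback of $K_V+D$, has degree $-1$ on the general fiber. Let $\lambda>0$ be the smallest number for which $N$ is pseudo-effective. Then $N$ is not big. For small rational $\epsilon>0$ the pair $(V,D-\epsilon H)$ is klt, and $N=K_V+(D-\epsilon H)+(\lambda+\epsilon)H$. The rationality of the pseudo-effective threshold and the non-vanishing theorem \cite[Corollary 1.1.7 and Theorem D]{bchm} show that $\lambda\in\Q$ and give (a).

Let $Q$ be as in (b) and non-constant, and let $G$ be the reduced closure of $\{Q=0\}$ in $V$. Then $mN-G$ is linearly equivalent to an effective divisor. Suppose that $\bar\kappa(\A^2\setminus G)\geq0$. Pushing forward from a log resolution shows that $K_V+D+G$ is $\Q$-effective. But then
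\[
(m+1)N=(K_V+D+G)+(mN-G)+\lambda H
\]
is big, a contradiction. So $\bar\kappa(\A^2\setminus G)=-\infty$, and $\A^2\setminus G$ contains an open subset $T\times\A^1$ \cite{mi}. The unit $Q$ is constant on each line $\{\tau\}\times\A^1$. These lines are closed in $\A^2$, so by the Abhyankar--Moh--Suzuki theorem one of them is $\{u=0\}$ for a coordinate $u$. The others are disjoint from it, so they are also fibers of $u$. Thus $Q$ is constant on infinitely many fibers of $u$, and it is a polynomial in $u$.
\end{proof}

\begin{proposition}\label{proposition:negative}
There is a coordinate $u$ with $\deg\cL_u<0$. For any such $u$, the torsor $S_u$ is non-trivial.
\end{proposition}
\begin{proof}
As $X$ is affine, it has a smooth projective compactification $\bar X$ whose boundary $D$ has simple normal crossings and is the support of an effective ample divisor $H$. We may assume that $f$ extends to $\bar f:\bar X\to C$. Apply Lemma \ref{lemma:threshold} to the geometric generic fiber of $\bar f$ to obtain $\lambda$. For sufficiently divisible $m$, the vector bundle
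\[
\cW=\bar f_\ast\cO_{\bar X}\bigl(m(K_{\bar X/C}+D+\lambda H)\bigr)
\]
is non-zero. We use the following theorem \cite[Theorem 4.13]{ca}, \cite[Theorem 1.1]{fu}: if $(\bar X,\Delta)$ is log canonical and $m\Delta$ is integral, then $\bar f_\ast\cO(m(K_{\bar X/C}+\Delta))$ is weakly positive. It applies with $\Delta$ the sum of $D$ and a general effective divisor $\Q$-linearly equivalent to $\lambda H$. Therefore $\deg\cW\geq0$.

Since $D$ and $H$ are disjoint from $X$, restriction embeds $\cW$ in $\cA\otimes\cR^m$. By (\ref{eq:R}),
\[
\cW'=\cW\otimes\cR^{-m}\subset\cA
\]
has positive degree. In particular it is not contained in $\cO_C=\cA\cap F$. Let $Q_1,\dots,Q_n\in A$ be a basis of its generic stalk. The product $Q=Q_1\cdots Q_n$ is non-constant and defines a section of $nmN$, so over $\bar F$ it is a polynomial in a coordinate. Hence the Jacobian derivation $\operatorname{Jac}(Q,\cdot)$ of $A$ is non-zero and locally nilpotent. By Rentschler's theorem \cite{re}, its kernel is $F[u]$ for a coordinate $u$ defined over $F$. This kernel contains $Q$, and so contains each factor $Q_j$. Thus $\cW'\subset\cB_u$. If $\deg\cL_u\geq0$, the filtration of $\cB_u$ would force $\deg\cW'\leq0$. So $\deg\cL_u<0$.

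Now let $u$ be any coordinate with $\deg\cL_u<0$, so that $\deg\cN<0$ in (\ref{eq:partial}). Suppose that $S_u$ has a section. After replacing $u$ by $u-b$ with $b\in F$, the section is generically $\{u=0\}$. Let $Y\subset X$ be its reduced preimage. No component of $Y$ lies in a fiber of $f$, so $Y$ is an integral surface with generic fiber $\operatorname{Spec}F[y]$. It surjects onto $C$ by Lemma \ref{lemma:Su}. Since $X$ is affine, some $h\in\cO(X)$ restricts on this generic fiber to a polynomial of degree $n\geq1$ in $y$. Then $(\partial^nh)|_Y$ is a regular section of $f^\ast\cN^n|_Y$, and it is the pullback of a non-zero rational section of $\cN^n$. As $Y\to C$ is surjective, that section has no poles. This contradicts $\deg\cN<0$.
\end{proof}

\begin{proposition}\label{proposition:classification}
A smooth affine threefold is admissible if and only if it is isomorphic to a balanced $X(S,\cM;B_1,\dots,B_r)$.
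\end{proposition}
\begin{proof}
Let $X$ be admissible. Take $u$ as in Proposition \ref{proposition:negative}, put $S=S_u$ and write $A=F[u,y]$. Let $\cM=\cO_C(-\sum_pv_p(y)\,p)$. Then $y$ is a regular section of $f^\ast\cM$, and it defines a morphism $X\to X(S,\cM)$ over $S$. This is an isomorphism on generic fibers, hence away from finitely many points $p_1,\dots,p_r$ of $C$.

Choose $U=U_i$ and $t,x,y$ near $p_i$ as in Section \ref{section:construction}. Then
\[
\cO(X|_U)=\cO(U)[x,y]\,[g_1/t^n,\dots,g_s/t^n]
\]
for some $g_j\in\cO(U)[x,y]$. Only the classes of the $g_j$ modulo $t^n$ matter, and $\cO(U)/t^n=\C[t]/t^n$, so we may take $g_j\in\C[t,x,y]$. Put $B_i=\operatorname{Spec}\C[t,x,y][g_1/t^n,\dots,g_s/t^n]$. Since $U\to\A^1$ is flat, $X|_U=U\times_{\A^1}B_i$. So $B_i$ is smooth, with special fiber $E_{p_i}$. It is a block by Proposition \ref{proposition:f} and Lemmas \ref{lemma:contractible} and \ref{lemma:Su}. The data are balanced by Proposition \ref{proposition:basic}. The converse was noted in Section \ref{section:f}.
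\end{proof}

Together with Lemma \ref{lemma:admissible}, this proves the first sentence of Theorem \ref{theorem:main}(i).

\section{A handle decomposition}\label{section:handles}

Let $X=X(S,\cM;B_1,\dots,B_r)$. Gluing in a trivial block if necessary, we assume that $r\geq1$.

\begin{proposition}\label{proposition:handles}
Up to Weinstein homotopy, $W(X)$ is obtained from $W(B_1)\natural\cdots\natural W(B_r)$ by attaching handles of index at most $2$.
\end{proposition}

The difficulty is to control critical points at infinity. All exhaustion functions below have semialgebraic differentials. If such a function tends to $+\infty$ along a semialgebraic arc, then its derivative along the arc is eventually positive. The curve selection lemma therefore gives the following fact.
\begin{itemize}
\item[$(\ast)$] If two such functions exhaust a closed semialgebraic set, then the critical points of all their convex combinations in that set form a compact subset.
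\end{itemize}
In particular, $W(X)$ may be computed from any strictly plurisubharmonic exhaustion of this kind.

\begin{proof}[Proof of Proposition \ref{proposition:handles}]
Put $\ell_i=q^{-1}(p_i)$ and $\ell=\bigcup\ell_i$. Over a small disc around $p_i$ we identify $X$ with $B_i$. We also write $\rho$ for $(t,x):B_i\to\A^2$, and $\ell$ for the line $t=0$ in $\A^2$.

\medskip\noindent\emph{Step 1: functions on $X$ and $B_i$.}
Let $\|y\|^2=\sum|e_a|^2$, where the $e_a$ generate the $\cO(S)$-module of fiberwise linear functions on $X(S,\cM)$. Choose algebra generators $g_j$ of $\cO(X)$ and $g_{ij}$ of $\cO(B_i)$. Away from $\ell$ they are polynomials along the fibers of $\rho$, of degree less than some $N$. For $\delta>0$ put
\[
\varphi=\log\Bigl(1+\|y\|^2+\|y\|^{2N}+\delta\sum_j|g_j|^2\Bigr),\qquad
\varphi_i=\log\Bigl(1+|y|^{2N}+\sum_j|g_{ij}|^2\Bigr).
\]
These are non-negative strictly plurisubharmonic exhaustions of $X$ and $B_i$. They have three properties.
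\begin{itemize}
\item[(P1)] Over a compact set disjoint from $\ell$, their radial derivatives along the fibers of $\rho$ are positive for large $|y|$.
\item[(P2)] Given finitely many points of $S\setminus\ell$, for small $\delta$ the restriction of $\varphi$ to each of their fibers has exactly one critical point, a non-degenerate minimum.
\item[(P3)] There is $R>0$, independent of $\delta$, with the following property. Over a neighborhood of any $b\in\ell_i$ with $|x(b)|>R$ there is a smooth real vector field $\xi$ such that $\xi(x)=x$ and such that $\xi(t)$, $\xi(\varphi)$ and $\xi(\varphi_i)$ are bounded.
\end{itemize}
The first two follow from the choice of $N$. For (P3), note that $\varphi$ and $\varphi_i$ are pulled back from Fubini--Study potentials under two maps to projective spaces, and that $\delta$ only changes a metric. Embed $X|_{U_i}$ in a smooth variety $\bar X$, proper over $S|_{U_i}$, to which both maps extend and whose boundary $D$ has simple normal crossings. Near a point of $D=\{z_1\cdots z_k=0\}$, each of the two functions is $-\sum m_j\log|z_j|^2$ plus a smooth function. By generic smoothness there is $R$ such that $x$ is a submersion on $\bar X$ and on all strata of $D$ wherever $|x|>R$. There the radial field of the $x$-plane has local lifts annihilating the $z_j$. Patch them by a partition of unity to get $\xi$. The bounds follow from properness.

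\medskip\noindent\emph{Step 2: a function on $S$.}
Choose $\tilde x\in\cO(S)$ congruent to $x$ modulo $t^2$ along each $\ell_i$. Choose generators $h=(h_1,\dots,h_k)$ of the ideal of $\ell$ such that $(\tilde x,h)$ is a proper immersion of $S$ and $[h]:S\setminus\ell\to\PP^{k-1}$ is an immersion. This is achieved by taking enough generators, because $\tilde x|_\ell$ is a finite immersion. For a large constant $\kappa$ put
\[
\psi=|\tilde x|^2+\kappa|h|^2\ \text{ on }S,\qquad\psi_0=|x|^2+\kappa|t|^2\ \text{ on }\A^2.
\]
Let $c=(R+1)^2$, and let $\Pi_i=\{|t|\leq r_0,\ |x|\leq R+2\}$ be a box along $\ell_i$. On $\Pi_i$ we have $|\tilde x|^2=|x|^2+O(|t|^2)$ and $|h|^2=a|t|^2$, with $a$ smooth and positive for small $r_0$. Taking first $r_0$ small and then $\kappa$ large, we arrange that:
\begin{itemize}
\item $\psi$ and $\psi_0$ have positive derivative in $|t|$ on $\Pi_i\setminus\ell_i$;
\item $\{\psi\leq c\}$ lies in the interior of $\bigcup\Pi_i$, and $\{\psi_0\leq c\}$ lies in the interior of $\Pi_i$.
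\end{itemize}
Along $\ell_i$, both functions agree with $|x|^2$ to first order. The differentials of the real and imaginary parts of the $h_j\bar h_l$ span every cotangent space of $S\setminus\ell$. So after a small generic change of the Hermitian form $|h|^2$, the function $\psi$ is Morse on $S\setminus\ell$. Its critical points $b_1,\dots,b_m$ there are finite in number and have values greater than $c$. They have index at most $2$, as $\psi$ is strictly plurisubharmonic. Fix $\delta$ so that (P2) holds over these points.

\medskip\noindent\emph{Step 3: critical points.}
For $\epsilon>0$ and $s\in[0,1]$ consider the three families
\[
\Phi_\epsilon=\psi\circ\rho+\epsilon\varphi\ \text{ on }X,\qquad
\Phi^i_\epsilon=\psi_0\circ\rho+\epsilon\varphi_i\ \text{ on }B_i,\qquad
(1-s)\Phi_\epsilon^i+s\Phi_\epsilon\ \text{ on }\rho^{-1}(\Pi_i).
\]
Write a member of any of them as $\tilde\psi\circ\rho+\epsilon\tilde\varphi$. Let $z_n$ be critical points of members of one family, with $\epsilon_n\to0$ and $s_n$ convergent. We claim that, after passing to a subsequence, one of the following holds:
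\begin{itemize}
\item[(1)] the critical values converge to a number at most $R^2$;
\item[(2)] the family is the first one, and $z_n$ converges to the minimum of $\varphi$ on some fiber $\rho^{-1}(b_j)$.
\end{itemize}

For fixed $\epsilon$, the critical points of the family form a compact set by $(\ast)$. The maximum of $e^{\varphi}$ or $e^{\varphi_i}$ on this set is a semialgebraic function of $\epsilon$, so it is bounded by a power of $1/\epsilon$. Hence $\epsilon_n\tilde\varphi(z_n)\to0$.

Next, $\rho(z_n)$ is bounded. This is automatic in the third family. In the first two, there would otherwise be a semialgebraic arc of critical points, with $\epsilon$ varying, along which both $\tilde\psi\circ\rho$ and $\tilde\varphi$ tend to $+\infty$. Both would eventually have positive derivative, contradicting $d(\tilde\psi\circ\rho)+\epsilon\,d\tilde\varphi=0$. So we may assume that $\rho(z_n)\to b$.

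Suppose that $b\in\ell$. If $|x(b)|>R$, apply the field $\xi$ of (P3). Then $\xi(\tilde\psi\circ\rho)(z_n)\to2|x(b)|^2>0$, while $\epsilon_n\xi(\tilde\varphi)(z_n)\to0$, which is impossible at critical points. So $|x(b)|\leq R$ and (1) holds. Suppose that $b\notin\ell$. The points $z_n$ are critical for $\tilde\varphi$ on their fibers, so they are bounded by (P1). Since $\rho$ is a submersion over $b$, the point $b$ is critical for the limit of the functions $\tilde\psi$. By Step 2 this only happens in the first family, and (P2) gives (2).

\medskip\noindent\emph{Step 4: conclusion.}
Take $\epsilon$ small. By the claim, all critical values in the second and third families are less than $c$. Thus $\{\Phi_\epsilon^i\leq c\}$ represents $W(B_i)$. The $c$-sublevel sets of the third family are compact and lie over the interior of $\Pi_i$, so they form a homotopy of Stein domains. Therefore $\{\Phi_\epsilon\leq c\}$ is homotopic to $\bigsqcup W(B_i)$.

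The remaining critical points of $\Phi_\epsilon$ are close to the points in (2). Rescale the fiber direction by $\epsilon^{-1/2}$. As $\epsilon\to0$, the Hessian then converges to the direct sum of the Hessian of $\psi$ at $b_j$ and the positive definite Hessian of $\varphi$ on the fiber. So these critical points are non-degenerate, of index at most $2$. Finally, reorder the handles by index through a Weinstein homotopy \cite[Chapter 12]{ce}, and attach first the $0$-handles and a spanning tree of $1$-handles. They turn $\bigsqcup W(B_i)$ into the boundary connected sum.
\end{proof}

\section{The $h$-principle}\label{section:h}

We use the following results from \cite[Chapters 13--15]{ce}, valid in dimension $6$. An almost complex cobordism with handles of index at most $3$ carries a flexible Weinstein structure extending a given compatible contact structure on its negative boundary. Flexible Weinstein structures on a domain are homotopic if their almost complex structures are. A flexible Weinstein structure on a product cobordism is homotopic to a trivial one. Weinstein homotopic Stein domains are Stein deformation equivalent.

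\begin{lemma}\label{lemma:formal}
A $6$-dimensional Stein domain $W$ which is homotopy equivalent to $\Sigma_g$ and has $c_1=0$ is diffeomorphic to $\Sigma_g\times D^4$. All almost complex structures on it with the given orientation and $c_1=0$ are homotopic.
\end{lemma}
\begin{proof}
Represent the homotopy equivalence by an embedding $\Sigma_g\subset W$. Its normal bundle is oriented of rank $4$ with $w_2=0$, so it is trivial. Since $W$ has handles of index at most $3$, we have $\pi_1(\partial W)\cong\pi_1(W)$. By excision and duality, the complement of a tubular neighborhood of $\Sigma_g$ is an $h$-cobordism. It is a product because the Whitehead group of a surface group vanishes. The second statement is \cite[Section 3]{li}: the only obstruction to a homotopy lies in $H^2(W;\pi_2(SO(6)/U(3)))\cong\Z$, and twice this obstruction is the difference of the first Chern classes.
\end{proof}

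\begin{proof}[Proof of Theorem \ref{theorem:main}(ii)]
By Proposition \ref{proposition:handles} we may write $W(X)=W_0\cup Z$, where $W_0=W(B_1)\natural\cdots\natural W(B_r)$ and $Z$ is a subcritical cobordism. If $W_0$ is equivalent to the ball, then $W(X)$ is subcritical up to homotopy. It is then standard by Proposition \ref{proposition:basic}, Lemma \ref{lemma:formal} and the $h$-principle.

Conversely, suppose that $X$ is standard. A Heegaard splitting of $S^3$ builds $D^3$ from $\Sigma_g\times[0,1]$ with $2g$ handles of index $2$ and one of index $3$. Multiplying by $D^3$, we build $D^6$ from $W(X)\cong\Sigma_g\times D^4$ with handles of the same indices. The almost complex structure extends over $D^6$ by Lemma \ref{lemma:formal}, so these handles can be realized by a flexible cobordism $Z'$. As $W(X)$ is subcritical up to homotopy, $W(X)\cup Z'$ is homotopic to a flexible structure on $D^6$, and hence to the round ball.

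On the other hand, $W_0$ is contractible with simply connected boundary. So $Z\cup Z'=D^6\setminus\operatorname{int}W_0$ is a simply connected $h$-cobordism, hence a product. It is flexible, so it is Weinstein homotopic to a trivial cobordism. Therefore $W_0$ is equivalent to $W_0\cup Z\cup Z'$, which is the ball.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:bundle}]
Clearly (a) implies (b). Under (b) or (c) the threefold $X$ is admissible, so it is a balanced $X(S,\cM;B_1,\dots,B_r)$ in which the special fibers of the blocks have isolated singularities. We apply Kaliman's theorem \cite{ka}: a smooth factorial affine threefold with constant units and $H_3=0$, which contains an open set $U\times\A^2$ whose complement has components with at most isolated singularities, is $\A^3$, and the projection to $U$ extends to a coordinate. A block is factorial and has constant units, because $t$ is prime and $\cO(B)[1/t]=\C[t^{\pm1},x,y]$. So each $B_i$ is $\A^3$, with $t$ a coordinate. This gives (c), and it gives (a) by Theorem \ref{theorem:main}(ii).
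\end{proof}

\section{Dependence on the data}\label{section:dependence}

The next proposition completes the proof of Theorem \ref{theorem:main}(i).

\begin{proposition}\label{proposition:unique}
Every isomorphism between balanced threefolds $X\to S\to C$ and $X'\to S'\to C'$ descends to compatible isomorphisms $S\cong S'$ and $C\cong C'$.
\end{proposition}
\begin{proof}
Morphisms from $\A^2$ to a curve of genus $g$ are constant, so the isomorphism descends to $C\cong C'$. Identify $X$ with $X'$ and $C$ with $C'$. The fiber coordinates of $S$ and $S'$ are non-constant on the fibers of $f$. Hence $S=S_u$ and $S'=S_{u'}$ for coordinates $u,u'$ with $\deg\cL_u<0$ and $\deg\cL_{u'}<0$. It suffices to show that $u'\in F[u]$, since the reverse inclusion follows by symmetry.

Otherwise $u'$ has degree $n\geq1$ in $y$, where $A=F[u,y]$. The function $u$ is then non-constant on the affine line $\{u'=0\}$, so this line is finite over $\operatorname{Spec}F[u]$. Thus $u'$ divides a polynomial that is monic in $y$, and the coefficient of $y^n$ in $u'$ lies in $F^\ast$. Consequently the iterate $\partial^n$ of (\ref{eq:partial}) maps the rank two bundle $\cA\cap(F+Fu')$ non-trivially into $(\cA\cap F)\otimes\cN^n=\cN^n$, and it kills $\cO_C$. We obtain a non-zero map $\cL_{u'}^{-1}\to\cN^n$ from a line bundle of positive degree to one of negative degree, which is impossible.
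\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:moduli}]
The threefolds are balanced with $r=0$, so they are standard. By Proposition \ref{proposition:unique}, an isomorphism between two of them induces an isomorphism of the $\A^1$-bundles $S\to C$. This is affine on the fibers, so it preserves $\cL$ and $[\alpha]$. It also preserves $T_{X/S}\cong f^\ast\cM$. Pullback along affine bundles is injective on Picard groups, so it preserves $\cM$. The converse is clear.

The choices of $C$, $\cL$, $[\alpha]$ and $\cM$ contribute $3g-3$, $g$, $d+g-2$ and $g$ parameters respectively. Since $\operatorname{Aut}(C)$ is finite, the isomorphism classes form a complex orbifold of dimension $6g-5+d$.
\end{proof}

\section{An exotic block}\label{section:exotic}

The first sentence of Theorem \ref{theorem:main}(iii) follows from \cite{cm}, since a boundary connected sum of balls is a ball. For the second we use a relative vanishing cycle, as in Seidel--Smith \cite{ss1}. Consider the threefolds
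\[
B_\tau=\{t+t^2v=x^5+y^2,\ \ tw=v^2-\tau y\}\subset\C^5
\]
with the standard symplectic form. The $\C^\ast$-action with weights $(10,2,5,-10,-30,-25)$ on $(t,x,y,v,w,\tau)$ shows that $B_\tau\cong B^\star$ for all $\tau\neq0$.

\begin{proposition}\label{proposition:lagrangian}
For small $\epsilon>0$, the threefold $B_\epsilon$ contains a closed Lagrangian $L$ with $\pi_1(L)\cong\Z$, such that a generator bounds a disc of positive area and Maslov index $-1$.
\end{proposition}
\begin{proof}
Let $\mathcal{Z}=\{t+t^2v=x^5+y^2,\ y\neq0\}\subset\C^5$. It is a K\"ahler fourfold with local coordinates $(t,x,v,w)$. The level sets of the function $\tau=(v^2-tw)/y$ on $\mathcal{Z}$ are open subsets of the $B_\tau$. This function is Morse--Bott along the curve $\{t=v=w=0\}$, which contains the embedded circle
\[
\gamma(\theta):\quad x=-e^{2i\theta},\quad y=e^{5i\theta}.
\]
Let $T$ be the set of points near $\gamma$ with $\operatorname{Re}\tau\leq\epsilon$ that converge to $\gamma$ under the negative gradient flow of $\operatorname{Re}\tau$. By the stable manifold theorem, $T$ is a $D^3$-bundle over $\gamma$. The flow is, up to sign, the Hamiltonian flow of $\operatorname{Im}\tau$. Hence $T$ is Lagrangian and $\tau$ is real on $T$. So $L=\partial T$ is a Lagrangian $S^2$-bundle over $S^1$ in $B_\epsilon$.

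Let $\gamma'\subset L$ be a loop homotopic to $\gamma$ in $T$. It generates $\pi_1(L)$ and bounds a disc in the contractible manifold $B_\epsilon$. The Liouville form of $\C^5$ is closed on $T$, so this disc has the same area as the holomorphic disc $s\mapsto(x,y)=(-s^2,s^5)$ bounded by $\gamma$. This area is positive.

The form $\Omega=t^{-3}\,dt\wedge dx\wedge dy$ is a constant multiple of the residue form of the complete intersection $B_\epsilon$, so it is a holomorphic volume form there. The Maslov index is the winding number along $\gamma'$ of $\Omega^2$, evaluated on $TL$. On $\mathcal{Z}$ we have
\[
d\tau\wedge\Omega=\pm\tfrac12\Theta,\qquad\Theta=y^{-2}\,dt\wedge dx\wedge dv\wedge dw.
\]
Since $d\tau$ is real on $T$ and vanishes on $L$, the phase of $\Omega^2$ on $L$ equals the phase of $\Theta^2$ on $T$. We may therefore compute the winding number of $\Theta^2$ along $\gamma$ instead.

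There the tangent space of $T$ is spanned by $\dot\gamma$ and three vectors $e_1,e_2,e_3$, whose $(t,v,w)$-components we may take to be orthonormal for the quadratic form $(v^2-tw)/y$. Taking Gram determinants gives $(dt\wedge dv\wedge dw)(e_1,e_2,e_3)^2=-4y^3$. Thus
\[
\Theta(\dot\gamma,e_1,e_2,e_3)^2=-4\,\dot x^2/y,
\]
which has winding number $4-5=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}(iii)]
Suppose that some $B_i$ is $B^\star$. By Proposition \ref{proposition:handles}, $W(B^\star)$ is a Weinstein subdomain of $W(X)$ up to homotopy. So $X$ contains a rescaled copy of $L$, together with the disc of Proposition \ref{proposition:lagrangian}. Since $\pi_2(X)=0$, this disc generates $\pi_2(X,L)$. Hence every disc of positive area with boundary on $L$ has Maslov index $\mu<0$.

Assume that $X$ is symplectomorphic to $T^\ast\Sigma_g\times\C$. Then $L$ is displaceable. By the theorem of Gromov and Chekanov \cite{ch}, it bounds a non-constant $J$-holomorphic disc for every compatible $J$ that is cylindrical at infinity. By Lazzarini's theorem \cite{la}, it then bounds a somewhere injective one. For generic $J$, the unparametrized somewhere injective discs of Maslov index $\mu$ form a manifold of dimension $(3+\mu)-3=\mu$. This is negative, a contradiction.
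\end{proof}

\end{document}
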